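\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}

\title{\large\bf A SHORT PROOF OF THE RECURSIVE RELATIONS FOR THE\\
MODULI SPACE OF RANK 2 BUNDLES ON A CURVE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\emph{Abstract.}
A theorem of Zagier, Baranovsky, Siebert \& Tian and King \& Newstead presents
the invariant cohomology ring of the moduli space of stable rank 2 bundles, with
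fixed odd determinant, by three consecutive terms of a recursive sequence.
This paper gives a short proof. The recursion is obtained from the Whitney
formula for an exact sequence on the projective line. Completeness of the
relations is deduced from the fact that the top power of an ample class is
non-zero. The argument uses neither the Grothendieck--Riemann--Roch theorem nor
the formulae for the Betti numbers and intersection pairings.

\medskip
\noindent\emph{2020 Mathematics Subject Classification.}
Primary: 14H60, 14D20. Secondary: 13H10.

\section{Introduction}

Fix a compact Riemann surface $C$ of genus $g\geq 2$, and write $\N_C$ for the
moduli space of stable rank 2 bundles on $C$ whose determinant is a given line
bundle $L_0$ of odd degree. Newstead's classes $\alpha,\beta,\gamma$ \cite{Ne}
generate the subring $H_I^*$ of $H^*(\N_C;\Q)$ fixed by the mapping class group.
Our subject is the following result, which is the main theorem of \cite{KN} and
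is also proved in \cite{Za}, \cite{Ba} and \cite{ST}. If
\[
 \zeta_0=1,\qquad
 \zeta_{n+1}=\alpha\zeta_n+n^2\beta\zeta_{n-1}+2n(n-1)\gamma\zeta_{n-2},
\]
then $H_I^*=\Q[\alpha,\beta,\gamma]/(\zeta_g,\zeta_{g+1},\zeta_{g+2})$.
A proof has to show that these relations hold and that they are complete.

Zagier obtains the relations by finding them among Mumford's relations.
King \& Newstead use induction on the genus, a test family and a $6\times6$
determinant, together with prior knowledge of the number of relations in each
degree. The work closest to ours is that of Baranovsky and Siebert \& Tian.
They take $C$ hyperelliptic, use the Desale--Ramanan embedding \cite{DR} of
$\N_C$ in a Grassmannian, and identify $\zeta_n/n!$ with the $n$th Chern class
of a bundle of rank $g-1$. In \cite{ST} the Chern character of this bundle is
computed by Grothendieck--Riemann--Roch and converted into a closed formula for
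the total Chern class, which is then differentiated. Herrera \& Salamon
\cite[\S2]{HS} shorten the calculation, at the cost of assuming the equations of
the embedding and Newstead's formula for the Chern character of the tangent
bundle.

In the four original proofs, completeness comes from a comparison with the known
Betti numbers (cf.\ \cite[(12.2)]{HT}). To make the comparison, \cite{KN} and
\cite{ST} both determine an initial ideal, and both use results of Thaddeus
\cite{Th} on the intersection pairings. A later proof by Earl \cite{Ea} rests
instead on Kirwan's calculations in equivariant cohomology \cite{Ki}.

We simplify both halves. For the first, we keep the hyperelliptic curve and
Desale \& Ramanan's idea of descending $E\otimes\iota^*E$ to $\PP^1$, where
$\iota$ is the hyperelliptic involution. We do not need their embedding theorem
or any Chern character. Instead, a two-term resolution of the descended bundle
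produces a bundle of rank $g-1$, and the Whitney formula for this resolution is
the recursion itself. For the second half, no counting is needed. The three
relations define a complete intersection whose socle lies in the top degree of
$H^*(\N_C)$. Any further relation would therefore force $\alpha^{3g-3}=0$, and
this is impossible because $\alpha$ is ample.

Both tools are standard. The resolution is the simplest case of Beilinson's; for
families it is due to Str{\o}mme \cite{St}, and it is applied to characteristic
classes in \cite{La}. The socle argument goes back to Macaulay, and has been
used to identify other cohomology rings, for instance in \cite{AHHM}. What
appears to be new is their application to this theorem.

Section 2 lists the facts about $\N_C$ that we assume and proves the two tools.
Section 3 states the results, and Sections 4 and 5 prove them.

\section{Preliminary results}

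Cohomology has rational coefficients, and pull-backs to a product from its
factors are often left unmarked. Recall that $\N_C$ is a smooth projective
variety of dimension $3g-3$ and that $\N_C\times C$ carries a universal bundle
$\U$ (see \cite{Ra}). Let $f\in H^2(C)$ be the class of a point. As in
\cite{Ne} and \cite{KN}, the classes $\alpha,\beta,\gamma\in H^*(\N_C)$ and
$\psi\in H^3(\N_C)\otimes H^1(C)$ are defined by
\begin{equation}\label{classes}
 c_2(\End\U)=2\alpha f+4\psi-\beta,\qquad \psi^2=\gamma f.
\end{equation}
Grade the polynomial ring $S=\Q[\alpha,\beta,\gamma]$ by giving its variables
\emph{weights} $1,2,3$, half their cohomological degrees. For $g\geq2$, the
ideal of relations $I_g$ is the kernel of $S\to H^*(\N_C)$. By convention,
$I_0=(1)$ and $I_1=(\alpha,\beta,\gamma)$.

We use two more classical facts about the moduli space.
\begin{itemize}
\item[(A)] \emph{The ideal $I_g$ does not depend on $C$ or $L_0$.}
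 Indeed, the theorem of Narasimhan \& Seshadri \cite{NS} describes $\N_C$ and
 $\End\U$ topologically in terms of the oriented surface underlying $C$.
 This fact is already implicit in the notation $I_g$.
\item[(B)] \emph{The class $\alpha$ is ample, so $\alpha^{3g-3}\notin I_g$ for
 $g\geq2$.}
 Indeed, $2\alpha=c_1(\N_C)$ by \cite{Ne}, and the anticanonical bundle is ample
 by \cite{Ra}.
\end{itemize}

For a vector bundle $F$ of rank $r$ with Chern roots $a_1,\dots,a_r$, put
\[
 P_F(x)=\prod_{j}(x+a_j)=\sum_i c_i(F)\,x^{r-i}.
\]
This polynomial is multiplicative in short exact sequences, and
$P_{F\otimes L}(x)=P_F(x+c_1(L))$ for a line bundle $L$.
Let $h\in H^2(\PP^1)$ be the class of a point.

\begin{lemma}\label{line}
Let $X$ be a smooth variety and $V$ a vector bundle on $X\times\PP^1$. Suppose
that, on every fibre of $\pi:X\times\PP^1\to X$, the bundle $V$ has degree $-k$
and $V(-1)$ has no non-zero section. Write $P_V=A+Bh$ with $A,B\in H^*(X)[x]$.
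Then there is a vector bundle $Q$ of rank $k$ on $X$ such that
\[
 A\,\frac{dP_Q}{dx}+B\,P_Q=0 .
\]
\end{lemma}

\begin{proof}
Neither $V(-1)$ nor $V(-2)$ has a non-zero section on any fibre. So their direct
images vanish and, by cohomology and base change, $Q=R^1\pi_*(V(-1))$ and
$K=R^1\pi_*(V(-2))$ are vector bundles. On $X\times\PP^1\times\PP^1$, take the
sequence of the diagonal
\[
 0\to\cO(-1,-1)\to\cO\to\cO_{X\times\Delta}\to0,
\]
tensor it with the pull-back of $V(-1)$ from the first two factors, and push
forward to the first and third. The long exact sequence reduces to
$0\to V(-1)\to(\pi^*K)(-1)\to\pi^*Q\to0$, or equivalently
\[
 0\to V\to\pi^*K\to(\pi^*Q)(1)\to0 .
\]
Taking degrees on a fibre shows that $Q$ has rank $k$. As $h^2=0$, the Whitney
formula gives
\[
 P_K(x)=P_V(x)\,P_Q(x+h)=(A+Bh)\Bigl(P_Q+\frac{dP_Q}{dx}\,h\Bigr).
\]
The left side is pulled back from $X$, so the coefficient of $h$ on the right
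is zero.
\end{proof}

\begin{lemma}\label{socle}
Let $r_1,r_2,r_3\in S$ be homogeneous of positive weights $d_1,d_2,d_3$, with no
common zero in $\C^3\setminus\{0\}$. Then every non-zero homogeneous ideal of
$R=S/(r_1,r_2,r_3)$ contains all elements of $R$ of weight $s=d_1+d_2+d_3-6$.
\end{lemma}

\begin{proof}
By the Nullstellensatz, $R$ is finite-dimensional. Since $S$ is
Cohen--Macaulay, $r_1,r_2,r_3$ is therefore a regular sequence, and its Koszul
complex resolves $R$ (see \cite[\S\S1.6, 2.1]{BH}). This resolution shows that
$\Tor_3^S(R,\Q)$ is one-dimensional, of weight $d_1+d_2+d_3$. The Koszul
resolution of $\Q=S/(\alpha,\beta,\gamma)$ identifies the same space with the
socle
\[
 \{r\in R\mid \alpha r=\beta r=\gamma r=0\},
\]
with weights raised by $1+2+3$. So the socle is a line, of weight $s$.
The highest non-zero graded piece of a non-zero homogeneous ideal lies in the
socle, and hence equals it. Applied to the ideal $R$ itself, this shows that the
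socle is the whole weight $s$ part of $R$.
\end{proof}

\section{Main results}

Define $\zeta_n\in S$, homogeneous of weight $n$, by $\zeta_0=1$ and
\begin{equation}\label{rec}
 \zeta_{n+1}=\alpha\zeta_n+n^2\beta\zeta_{n-1}+2n(n-1)\gamma\zeta_{n-2}
 \qquad(n\geq0),
\end{equation}
where terms with negative index are zero. We prove \cite[Theorem 3.1]{KN} in the
following form.

\begin{theorem}\label{main}
For every $g\geq0$,
\begin{itemize}
\item[\rm i)] $\zeta_n\in I_g$ for all $n\geq g$;
\item[\rm ii)] $I_g=(\zeta_g,\zeta_{g+1},\zeta_{g+2})$.
\end{itemize}
\end{theorem}

The sequence begins $1,\ \alpha,\ \alpha^2+\beta,\ \alpha^3+5\alpha\beta+4\gamma$,
which settles $g=0$ and $g=1$. From now on $g\geq2$. By (A), we may assume that
$C$ is hyperelliptic and that $\deg L_0=1$, and we write $\N=\N_C$.

Part (i) will follow by applying Lemma \ref{line} to the bundle in the next
statement.

\begin{proposition}\label{bundle}
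There is a vector bundle $V$ of rank $4$ on $\N\times\PP^1$ such that $V(-1)$
has no non-zero section on any fibre $\{E\}\times\PP^1$, and
\begin{equation}\label{PV}
 P_V(x)=x^4-\beta x^2+\bigl((1-g)x^3+\alpha x^2+g\beta x+2\gamma\bigr)h .
\end{equation}
\end{proposition}

Part (ii) will follow from part (i), fact (B) and Lemma \ref{socle}, whose
hypothesis is supplied by an elementary observation.

\begin{lemma}\label{zeros}
The polynomials $\zeta_g,\zeta_{g+1},\zeta_{g+2}$ have no common zero in
$\C^3\setminus\{0\}$.
\end{lemma}

\section{Proof of Theorem 3.1(i)}

Let $p:C\to\PP^1$ be the double cover, $\iota$ its involution and $D\subset C$
the reduced divisor formed by its $2g+2$ ramification points. We also write $p$
and $\iota$ for their products with the identity of $\N$. The construction below
is adapted from \cite{DR}, and the sequence \eqref{descent} is the counterpart
for invariant sections of \cite[Lemma 1.1]{ST}.

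\begin{proof}[Proof of Proposition \ref{bundle}]
By the seesaw principle, $\det\U\cong M\otimes L_0$ for a line bundle $M$ on
$\N$. Put
\[
 W=M^{-1}\otimes\U\otimes\iota^*\U .
\]
Pulling back by $\iota$ and exchanging the last two factors defines an
involution of the vector bundle $p_*W$. Let $V$ be its invariant part. It is a
direct summand of $p_*W$, hence a vector bundle.

\smallskip
\emph{Sections.}
On $\{E\}\times\PP^1$, the bundle $V$ is a summand of $p_*(E\otimes\iota^*E)$.
So a section of $V(-1)$ on this fibre is a homomorphism
$E^\vee\otimes p^*\cO(1)\to\iota^*E$. The source and target are stable, of
slopes $3/2$ and $1/2$ respectively, so the section is zero.

\smallskip
\emph{Comparison of $V$ with $W$.}
The evaluation map $p^*V\to W$ is an isomorphism away from $\N\times D$, since
there an invariant section amounts locally to an arbitrary section on one of the
two sheets. Near a point of $\N\times D$, choose an analytic coordinate $z$ on
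$C$ with $\iota^*z=-z$, a trivialisation of $M$, and a frame $u_1,u_2$ of $\U$.
Put $w_{ij}=u_i\otimes\iota^*u_j$. The $w_{ij}$ and $zw_{ij}$ form a frame of
$p_*W$, and the involution sends them to $w_{ji}$ and $-zw_{ji}$. Thus $V$ has
the frame
\[
 w_{11},\qquad w_{22},\qquad w_{12}+w_{21},\qquad z(w_{12}-w_{21}).
\]
On $\N\times D$ we have $\iota^*\U=\U$, so the exterior product maps $W$ onto
$(M^{-1}\otimes\det\U)|_{\N\times D}\cong\cO_{\N\times D}$. The frame above
shows that the kernel is $p^*V$. Hence
\begin{equation}\label{descent}
 0\to p^*V\to W\to\cO_{\N\times D}\to0
\end{equation}
is exact. Since $c(\cO_{\N\times D})^{-1}=c(\cO(-D))=1-(2g+2)f$, it follows that
\begin{equation}\label{compare}
 P_{p^*V}(x)=\bigl(1-(2g+2)f/x\bigr)\,P_W(x).
\end{equation}

\smallskip
\emph{Chern classes.}
The involution $\iota$ fixes $f$ and acts by $-1$ on $H^1(C)$, so
$\iota^*\psi=-\psi$. Both $\U$ and $\iota^*\U$ have first Chern class
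$c_1(M)+f$. Write their Chern roots as $\frac12(c_1(M)+f)\pm a$ and
$\frac12(c_1(M)+f)\pm b$. Then $c_2(\End\U)=-4a^2$, so \eqref{classes} and its
pull-back by $\iota$ read
\[
 4a^2=\beta-2\alpha f-4\psi,\qquad 4b^2=\beta-2\alpha f+4\psi .
\]
The four Chern roots of $W$ are $f\pm a\pm b$. Using $\psi^2=\gamma f$ and
$f^2=0$, we find
\begin{align*}
 P_W(x)&=(x+f)^4-2(a^2+b^2)(x+f)^2+(a^2-b^2)^2\\
       &=(x+f)^4-(\beta-2\alpha f)(x+f)^2+4\gamma f\\
       &=x^4-\beta x^2+(2x^3+\alpha x^2-\beta x+2\gamma)\,2f .
\end{align*}
Substituting in \eqref{compare} gives
\[
 P_{p^*V}(x)=x^4-\beta x^2+\bigl((1-g)x^3+\alpha x^2+g\beta x+2\gamma\bigr)\,2f .
\]
This proves \eqref{PV}, because $p^*$ is injective on cohomology and $p^*h=2f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By \eqref{PV}, $c_1(V)=(1-g)h$. So Lemma \ref{line} provides a vector bundle $Q$
of rank $g-1$ on $\N$ with
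\[
 (x^4-\beta x^2)\,\frac{dP_Q}{dx}
 +\bigl((1-g)x^3+\alpha x^2+g\beta x+2\gamma\bigr)P_Q=0 .
\]
Write $P_Q=\sum_i c_ix^{g-1-i}$, where $c_i=c_i(Q)$ vanishes for $i<0$ and for
$i\geq g$. The equation becomes
\[
 \sum_i c_i\,x^{g-1-i}\bigl(-ix^3+\alpha x^2+(i+1)\beta x+2\gamma\bigr)=0 .
\]
For any $n\geq0$, the coefficient of $x^{g+1-n}$ gives
\[
 (n+1)c_{n+1}=\alpha c_n+n\beta c_{n-1}+2\gamma c_{n-2}.
\]
Multiplied by $n!$, this is the recursion \eqref{rec} for the classes $n!\,c_n$.
As $c_0=1$, the image of $\zeta_n$ in $H^*(\N)$ is $n!\,c_n$, which is zero for
$n\geq g$.
\end{proof}

\section{Remaining proofs}

\begin{proof}[Proof of Lemma \ref{zeros}]
Evaluate everything at a common zero. By \eqref{rec}, $\zeta_n=0$ for all
$n\geq g$. As $\zeta_0=1$, there is a largest $m\geq0$ with $\zeta_m\neq0$.
The case $n=m+2$ of \eqref{rec} reads $2(m+2)(m+1)\gamma\zeta_m=0$, so
$\gamma=0$. The case $n=m+1$ then reads $(m+1)^2\beta\zeta_m=0$, so $\beta=0$.
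Finally the case $n=m$ reads $\alpha\zeta_m=0$, so $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $J=(\zeta_g,\zeta_{g+1},\zeta_{g+2})$. By part (i), $J\subset I_g$.
By Lemma \ref{zeros}, we may apply Lemma \ref{socle} to $R=S/J$, with
\[
 s=g+(g+1)+(g+2)-6=3g-3 .
\]
If the homogeneous ideal $I_g/J$ were non-zero, it would therefore contain
$\alpha^{3g-3}$, contradicting (B). Hence $I_g=J$.
\end{proof}

\begin{remark}
Two of the inputs to the proof in \cite{KN} are now consequences. The inclusion
$I_{g+1}\subset I_g$ is immediate from the theorem, and the Koszul resolution of
$S/J$ gives the Poincar\'e polynomial of $H_I^*$ as
\[
 \frac{(1-t^{2g})(1-t^{2g+2})(1-t^{2g+4})}{(1-t^2)(1-t^4)(1-t^6)} .
\]
\end{remark}

\end{document}
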